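\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Mfin}{M_{\mathrm{fin}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Perfectly normal nonmetrizable complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54A35, 03E17, 32H02, 32Q99, 54E35}
\keywords{Nonmetrizable manifolds, perfect normality, Fatou--Bieberbach maps, Continuum Hypothesis}

\begin{document}

\begin{abstract}
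Rudin and Zenor used the Continuum Hypothesis (CH) to build a perfectly normal manifold that is not metrizable, and Rudin asked whether such a manifold can be complex analytic. We show that the answer is independent of ZFC in every complex dimension $n\ge2$. Under $\diamondsuit$, an adaptation of the interpolation method of Cody--Cox--Lee gives a sequentially compact example that is an increasing union of copies of $\C^n$. A second construction needs only a nonmeager set of reals of size $\aleph_1$, so in particular it works under CH.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

The following problem goes back to Alexandroff and to Wilder~\cite{Wilder}:
\begin{quote}
\textbf{Wilder's Problem:} Is every perfectly normal manifold metrizable?
\end{quote}
Here a \textbf{manifold} is connected and Hausdorff but need not be second countable, and a space is \textbf{perfectly normal} if each closed set is the zero set of a continuous real function. The problem turned out to be undecidable.

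\begin{theorem}[Rudin--Zenor~\cite{RZ}, Rudin~\cite{Rudin}]\label{thm_Rudin}
Under CH there is a perfectly normal nonmetrizable manifold. Under Martin's Axiom and the negation of CH, every perfectly normal manifold is metrizable.
\end{theorem}

Kozlowski--Zenor~\cite{KZ} made the CH example differentiable, and Balogh--Gruenhage~\cite{BG} obtained a topological example from a Luzin set. Complex manifolds are more rigid. Every Riemann surface is metrizable, by Rad\'o's theorem~\cite{Rado}. Calabi--Rosenlicht~\cite{CR} showed that this fails in higher dimensions, but their basic example is separable and has a closed discrete subset of size continuum, so it is not even normal. This left:

\begin{question}[Rudin; see \cite{Pearl}]\label{q_Rudin}
Is there a complex analytic, perfectly normal, nonmetrizable manifold?
\end{question}

We know of no earlier example under any hypothesis. Our approach comes from the construction of sparse analytic systems by Cody--Cox--Lee~\cite{CCL}, which refines an argument of Erd\H{o}s~\cite{Erdos}. They obtain an analytic bijection as a limit of small corrections, which alternately control an image and a preimage and leave finitely many earlier decisions intact. They do this $\omega_1$ times, so that any given requirement fails at only countably many stages. We apply this scheme to automorphisms of $\C^n$ and use the resulting maps as changes of coordinates.

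\begin{theorem}\label{thm_Diamond}
Assume Jensen's principle $\diamondsuit$, and let $n\ge2$. There is a nonmetrizable complex manifold $M$ such that:
\begin{enumerate}
\item $M$ is an increasing union of $\omega_1$ open sets, each biholomorphic to $\C^n$;
\item $M$ is perfectly normal, hereditarily separable, and sequentially compact.
\end{enumerate}
\end{theorem}

For Question~\ref{q_Rudin} itself, much less than $\diamondsuit$ is needed. Let $\nonM$ be the least size of a nonmeager set of reals.

\begin{theorem}\label{thm_NonM}
Assume $\nonM=\aleph_1$, and let $n\ge2$. There is a perfectly normal, hereditarily separable, nonmetrizable complex manifold of dimension $n$.
\end{theorem}

The hypothesis follows from CH, and also from the existence of a Luzin set. So Theorem~\ref{thm_NonM} also relaxes the assumption under which \cite{BG} obtained a counterexample to Wilder's Problem. Together with Theorem~\ref{thm_Rudin} and Rad\'o's theorem, it settles Question~\ref{q_Rudin} in all dimensions:

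\begin{corollary}
The existence of a perfectly normal nonmetrizable complex manifold of dimension $n$ is refutable for $n=1$, and is independent of ZFC for each $n\ge2$.
\end{corollary}

The interpolation theorem is in Section~\ref{sec_Interp}. Theorems~\ref{thm_Diamond} and~\ref{thm_NonM} are proved in Sections~\ref{sec_Diamond} and~\ref{sec_NonM}, and Section~\ref{sec_Concluding} discusses their hypotheses.

\section{An interpolation theorem}\label{sec_Interp}

Fix $n\ge2$. Write $B(r)$ for the closed ball of radius $r$ about $0$ in $\C^n$. Let $\E$ be the set of injective entire maps $\C^n\to\C^n$ that are locally uniform limits of holomorphic automorphisms. It is closed under composition, and each member is a biholomorphism onto an open set.

Fatou and Bieberbach discovered that such a map need not be onto. Dixon--Esterle~\cite{DE} built examples by pushing a preimage to infinity, and Rosay--Rudin~\cite{RR} used shears to obtain examples with dense range. We combine these devices with the bookkeeping of the interpolation theorem in \cite{CCL} to prove, in ZFC:

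\begin{theorem}\label{thm_Interp}
Let $\A$ be a countable family of unbounded subsets of $\C^n$. There is an $f\in\E$ such that:
\begin{enumerate}
\item $\C^n\setminus f(\C^n)$ is unbounded; and
\item $\C^n\setminus f(\C^n)\subseteq\overline{f(A)}$ for every $A\in\A$.
\end{enumerate}
\end{theorem}

We will use two standard facts.
\begin{enumerate}
\item[(A)] Let $g:V\to\C^n$ be injective and holomorphic on an open $V\subseteq\C^n$, let $L\subseteq g(V)$ be compact, and let $0<\varepsilon<\operatorname{dist}(L,\C^n\setminus g(V))$. If $h$ is continuous and $|h-g|\le\varepsilon$ on $V$, then $L\subseteq h(V)$.
\item[(B)] If automorphisms $f_k$ converge locally uniformly to $f$, and $f'(0)$ is invertible, then $f_k^{-1}\circ f\to\mathrm{id}$ locally uniformly. In particular $f\in\E$.
\end{enumerate}
For (A), given $y\in L$, apply Brouwer's theorem to $x\mapsto y+x-h(g^{-1}(x))$ on the closed $\varepsilon$-ball about $y$. For (B), the Jacobian determinant of $f$ has no zeros by Hurwitz's theorem. If $a_k\to a$ and $V$ is a small neighborhood of $a$, then (A) gives $f(a_k)\in f_k(V)$ for large $k$. Hence $f_k^{-1}(f(a_k))\to a$, as required.

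The corrections are supplied by the next lemma, which is essentially in \cite{RR}.

\begin{lemma}\label{lem_Move}
Let $F\subseteq\C^n$ be finite and $a,b\notin B(r)\cup F$. There are automorphisms, arbitrarily close to the identity on $B(r)$, that fix $F$ pointwise and send $a$ to $b$.
\end{lemma}

\begin{proof}
Say that a linear form $\lambda$ \emph{suits} $a$ if $|\lambda(a)|>\max_{B(r)}|\lambda|$ and $\lambda(a)\notin\lambda(F)$. If so, and if $\lambda(c)=\lambda(a)$, then
\[
z\longmapsto z+\Big(\frac{\lambda(z)}{\lambda(a)}\Big)^{m}\prod_{x\in F}\frac{\lambda(z)-\lambda(x)}{\lambda(a)-\lambda(x)}\cdot(c-a)
\]
is an automorphism, because it preserves $\lambda$ and translates each level set of $\lambda$. It fixes $F$, sends $a$ to $c$, and tends to the identity on $B(r)$ as $m\to\infty$.

The forms suiting $a$ make up a nonempty open set, as do those suiting $b$. Since $n\ge2$, there are independent forms $\lambda,\lambda'$ suiting $a,b$ respectively, and a point $c$ with $\lambda(c)=\lambda(a)$ and $\lambda'(c)=\lambda'(b)$. First use $\lambda'$ to choose $\theta_2$ sending $c$ to $b$. Then use $\lambda$ to choose $\theta_1$ sending $a$ to $c$, with $\theta_2\circ\theta_1$ close to $\theta_2$ on $B(r)$.
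\end{proof}

We turn to Theorem~\ref{thm_Interp}. We may assume $\A\neq\emptyset$. Fix a countable base for $\C^n$, and let $\langle(A_k,U_k):k\in\N\rangle$ list all pairs consisting of a member of $\A$ and a basic open set. Starting from $f_0(z)=z+(2,0,\dots,0)$, $F_0=\emptyset$, $r_0=1$ and $\varepsilon_0=\frac12$, we will arrange that:
\begin{enumerate}
\item[(I)$_k$] $f_k$ is an automorphism, $F_k\subseteq B(r_k)$ is finite, and $f_k^{-1}(0)\notin B(r_k)$;
\item[(II)$_k$] $F_k\subseteq F_{k+1}$, $r_{k+1}\ge r_k+1$, and $0<\varepsilon_{k+1}\le\varepsilon_k/2$;
\item[(III)$_k$] $f_{k+1}=f_k$ on $F_k$, and $|f_{k+1}-f_k|\le\varepsilon_k/2$ on $B(r_k)$;
\item[(IV)$_k$] either $f_{k+1}(A_k\cap F_{k+1})$ meets $U_k$, or $U_k\subseteq h(\C^n)$ for every entire $h$ with $|h-f_{k+1}|\le\varepsilon_{k+1}$ on $B(r_{k+1})$.
\end{enumerate}

Suppose this has been done. The $f_k$ converge locally uniformly to an entire $f$, and $|f-f_k|\le\varepsilon_k$ on $B(r_k)$. Cauchy's estimate gives $\|f'(0)-\mathrm{id}\|\le\frac12$, so $f\in\E$ by (B). Since $f_k^{-1}(0)\to\infty$, (B) also shows that $f$ omits $0$. Thus $f(\C^n)$ is a contractible subset of $\C^n\setminus\{0\}$, and cannot contain a sphere centered at $0$. This proves (1). By (III) and (IV), each $U_k$ either meets $f(A_k)$ or lies inside $f(\C^n)$. This proves (2).

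The passage from $k$ to $k+1$ takes two corrections.

\subsection{Controlling an image}
We define $F_{k+1}$ and an intermediate automorphism $g$.

\textbf{Case A: $U_k\not\subseteq f_k(B(r_k))$.} Choose $u\ne0$ in the nonempty open set $U_k\setminus f_k(B(r_k))$, and choose $a\in A_k\setminus B(r_k)$. Lemma~\ref{lem_Move} gives $\theta$ fixing $F_k$ with $\theta(a)=f_k^{-1}(u)$. Put $g=f_k\circ\theta$ and $F_{k+1}=F_k\cup\{a\}$. We take $\theta$ so close to the identity that, on $B(r_k)$, the map $g$ has no zero and $|g-f_k|\le\varepsilon_k/4$.

\textbf{Case B: $U_k\subseteq f_k(B(r_k))$.} Put $g=f_k$ and $F_{k+1}=F_k$.

\subsection{Controlling a preimage}
In both cases there is $r>r_k$ with $g^{-1}(0)\notin B(r)\cup F_{k+1}$. Choose $r_{k+1}\ge r+1$ with $F_{k+1}\subseteq B(r_{k+1})$, and a point $c\notin B(r_{k+1})$. Lemma~\ref{lem_Move} gives $\theta'$ fixing $F_{k+1}$ with $\theta'(c)=g^{-1}(0)$, such that $f_{k+1}:=g\circ\theta'$ is within $\varepsilon_k/4$ of $g$ on $B(r)$. Then (I)$_{k+1}$ and (III)$_k$ hold.

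In Case A we have $f_{k+1}(a)=u\in U_k$, and we put $\varepsilon_{k+1}=\varepsilon_k/2$. In Case B, we use (A) to choose $\theta'$ so that the compact set $f_k(B(r_k))$ also lies in the $f_{k+1}$-image of the interior of $B(r)$. By (A) again, the second alternative of (IV)$_k$ holds for all small $\varepsilon_{k+1}$. Theorem~\ref{thm_Interp} is proved.

\section{Proof of Theorem \ref{thm_Diamond}}\label{sec_Diamond}

Limit stages are handled by the following version of a theorem of Wold~\cite{Wold}.

\begin{lemma}\label{lem_Union}
Let a complex manifold $N$ be the union of open sets $N_0\subseteq N_1\subseteq\cdots$, with biholomorphisms $\psi_k:N_k\to\C^n$ such that $\psi_{k+1}\circ\psi_k^{-1}\in\E$. Then there is a biholomorphism $\psi:N\to\C^n$ with $\psi\circ\psi_k^{-1}\in\E$ for all $k$.
\end{lemma}

\begin{proof}
Following a $\psi_k$ by an automorphism affects neither the hypothesis nor the conclusion. By (B), such a change can make $\psi_{k+1}$ as close to $\psi_k$ as we wish on a given compact subset of $N_k$.

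Fix compact sets $K_k\subseteq N_k$ whose interiors cover $N$. Recursively choose $r_k\ge k+1$ so that $L_k:=\psi_k^{-1}(B(r_k))$ contains $K_k$ and all earlier $L_j$, and then adjust $\psi_{k+1}$ so that $|\psi_{k+1}-\psi_k|\le2^{-k-2}$ on $L_k$. The limit $\psi$ is holomorphic on $N$. Each $\psi\circ\psi_k^{-1}$ is a limit of members of $\E$, hence of automorphisms, and is within $\frac12$ of the identity on $B(r_k)$. So it belongs to $\E$ by (B), and its range contains $B(k)$ by (A). Hence $\psi$ is bijective.
\end{proof}

The recursion below uses $\diamondsuit$ in the manner of Ostaszewski~\cite{Ost}. The set $S=\omega_1\times\R$ has size $\aleph_1$, so there are functions $x_\alpha:\alpha\to S$ such that every $x:\omega_1\to S$ satisfies $x\restriction\alpha=x_\alpha$ for stationarily many $\alpha$. Let $A_\alpha$ be the range of $x_\alpha$. Every nonempty countable subset of $S$ equals $A_\alpha$ for unboundedly many $\alpha$.

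We construct complex manifolds $M_\alpha\subseteq(\alpha+1)\times\R$ and biholomorphisms $\psi_\alpha:M_\alpha\to\C^n$ for $\alpha<\omega_1$. For $\xi<\alpha$, $M_\xi$ will be an open submanifold of $M_\alpha$, with $\psi_\alpha\circ\psi_\xi^{-1}\in\E$. Start with any copy $M_0$ of $\C^n$. At limits, take the union and apply Lemma~\ref{lem_Union} along a cofinal sequence. Given $M_\alpha$, let
\[
\A_\alpha=\{A_\xi:\ \xi\le\alpha,\ A_\xi\subseteq M_\alpha,\ \psi_\alpha(A_\xi)\text{ is unbounded}\},
\]
and let $f$ be given by Theorem~\ref{thm_Interp} for $\{\psi_\alpha(A):A\in\A_\alpha\}$. Add points from $\{\alpha+1\}\times\R$ to extend $f\circ\psi_\alpha$ to a bijection $\psi_{\alpha+1}:M_{\alpha+1}\to\C^n$, and pull back the complex structure.

Let $M=\bigcup_\alpha M_\alpha$. It is connected and Hausdorff, since any two points lie in one $M_\alpha$. It is not Lindel\"of, since the $M_\alpha$ strictly increase.

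\begin{lemma}\label{lem_Dichotomy}
If $Y\subseteq M$ has noncompact closure, there are a countable $A\subseteq Y$ and an $\alpha<\omega_1$ with $M\setminus M_\alpha\subseteq\overline A$.
\end{lemma}

\begin{proof}
We first find $\alpha$ with $A_\alpha\subseteq Y$ and $A_\alpha\in\A_\alpha$. If $Y\subseteq M_\xi$ for some $\xi$, take $\alpha\ge\xi$ such that $A_\alpha$ is a dense subset of $Y$. Otherwise choose $x(\xi)\in Y\setminus M_\xi$ for each $\xi$. For club many limit $\alpha$, the range of $x\restriction\alpha$ lies in $M_\alpha$. Take one with $x\restriction\alpha=x_\alpha$. Then $A_\alpha$ lies in no $M_\xi$ with $\xi<\alpha$, and hence in no compact subset of $M_\alpha$.

Put $A=A_\alpha$. We check by induction that $A\in\A_\beta$ for all $\beta\ge\alpha$. If $A\in\A_\beta$, then $\overline A$ contains $M_{\beta+1}\setminus M_\beta$, whose image under $\psi_{\beta+1}$ is unbounded, so $A\in\A_{\beta+1}$. At a limit $\beta$, use that each compact subset of $M_\beta$ lies in an earlier $M_\xi$. Therefore $\overline A\supseteq M_{\beta+1}\setminus M_\beta$ for all $\beta\ge\alpha$.
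\end{proof}

Let $Y\subseteq M$. If $\overline Y$ is compact, then $Y$ lies in some $M_\alpha$ and is separable. Otherwise the set $A$ of the lemma, together with a countable dense subset of $Y\cap M_\alpha$, is dense in $Y$. So $M$ is hereditarily separable. As it is not Lindel\"of, it is not metrizable. The lemma also shows that countable closed sets are compact. Since $M$ is first countable, it is sequentially compact.

Finally, let $F\subseteq M$ be closed and nonempty. If $F$ is compact, it lies in some $M_\alpha\cong\C^n$, and it is the zero set of the function that equals $\min(1,\operatorname{dist}(\cdot,F))$ on $M_\alpha$ and $1$ elsewhere. This function is continuous because it equals $1$ off a compact subset of $M_\alpha$. If $F$ is not compact, then $M\setminus F$ is an open subset of some $M_\alpha$. Choose continuous $\varphi_k:M\to[0,1]$, compactly supported in $M\setminus F$, with no common zero in $M\setminus F$. Then $F$ is the zero set of $\sum2^{-k}\varphi_k$. Theorem~\ref{thm_Diamond} is proved.

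\section{Proof of Theorem \ref{thm_NonM}}\label{sec_NonM}

We again make each requirement hold at all but countably many stages, but now the closed sets are modeled on those of the Kunen line~\cite{JKR}, as in \cite{RZ}. The goal is the following.

\begin{lemma}\label{lem_Main}
Assume $\nonM=\aleph_1$. There are a non-Lindel\"of complex surface $M$ and a countable family $\mathcal W$ of open subsets of $M$ with this property. For every $Y\subseteq M$ there are a countable $A\subseteq Y$ and a second countable open $N\subseteq M$ such that
\[
M=N\cup\overline A\cup\bigcup\{W\in\mathcal W:\overline W\cap Y=\emptyset\}.
\]
\end{lemma}

We first deduce Theorem~\ref{thm_NonM}. Adding a countable dense subset of $Y\cap N$ to $A$ gives a dense subset of $Y$. So $M$ is hereditarily separable and, not being Lindel\"of, nonmetrizable. If $Y$ is closed, then $M\setminus Y$ is a countable union of open sets whose closures miss $Y$: use members of $\mathcal W$ and relatively compact open subsets of $N\setminus Y$. The usual proof that regular Lindel\"of spaces are normal now shows that $M$ is normal. Its open sets are $F_\sigma$, so it is perfectly normal.

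For $n>2$ take $M\times\C^{n-2}$, and fix a countable base $\mathcal B$ of $\C^{n-2}$. Every open subset of the product has the form $\bigcup_{O\in\mathcal B}G_O\times O$ with $G_O$ open, and so is a cozero set. Given a subspace $Y$, choose for each $O$ a countable subset of $Y\cap(M\times O)$ whose projection to $M$ is dense in that of $Y\cap(M\times O)$. The union of these sets is dense in $Y$.

The rest of the section proves Lemma~\ref{lem_Main}. In the spirit of \cite{CR}, we glue open subsets of $\C^2$ so as to add uncountably many lines to a second countable surface. The gluing maps are $(z,w)\mapsto(z,w+h(z))$, where $h$ is a sum of corrections, each small outside a small disc.

\subsection{Guessing}
The hypothesis is used only through the next lemma. It is a form of a principle of Sierpi\'nski, which Guzm\'an~\cite{Guzman} derived from $\nonM=\aleph_1$.

\begin{lemma}\label{lem_Guess}
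Assume $\nonM=\aleph_1$, and let $|I|=\aleph_1$. There are $g_\beta:\N\to I$ $(\beta<\omega_1)$ such that each $g:\N\to I$ agrees infinitely often with all but countably many $g_\beta$.
\end{lemma}

\begin{proof}
We may replace the domain $\N$ by $\N^{<\omega}$. By Ulam's theorem, a nonmeager subset of $\N^\N$ of size $\aleph_1$ has pairwise disjoint nonmeager subsets $X_\xi$ $(\xi<\omega_1)$. Write $I$ as an increasing union of countable sets $I_\xi=\{a_{\xi,j}:j\in\N\}$. For $x\in X_\xi$ define a partial function by $y_x(x\restriction k)=a_{\xi,x(k)}$. These $\aleph_1$ functions have almost disjoint domains. List them in type $\omega_1$, and let $g_\beta$ extend each of the first $\beta$ of them, up to finitely many values.

Any $g$ has its range in some $I_\xi$. The $x\in\N^\N$ such that $g(x\restriction k)=a_{\xi,x(k)}$ for infinitely many $k$ form a dense $G_\delta$ set, which contains some $x\in X_\xi$. Every $\beta$ beyond the index of $y_x$ is as required.
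\end{proof}

\subsection{Labellings}
A \textbf{node} is a member of $2^{<\omega}$. Write $\ell(t)$ for the length of $t$, $t^-$ for its parent, and $s\perp t$ if $s,t$ are incomparable. If $p\in2^\omega$ and $s\not\subseteq p$, let $\Delta(s,p)$ be the least $j$ with $s(j)\ne p(j)$. Fix $\varepsilon_t>0$ with $\sum_t4\ell(t)\varepsilon_t\le\frac1{10}$.

Let $D_\emptyset$ be the open unit disc. Given $D_s$, choose open discs $D_t^+$, for the two children $t$ of $s$, with radii at most $2^{-\ell(t)}$ and with disjoint closures inside $D_s$. Let $c_t$ be the center of $D_t^+$. Put $u_t(z)=(b_t-c_t)/(z-c_t)$ with $b_t\neq c_t$ close to $c_t$, and let $D_t$ be a small open disc about $b_t$, so that
\[
\overline{D_t}\subseteq D_t^+\setminus\{c_t\},\qquad |u_t|\le\varepsilon_t\text{ off }D_t^+,\qquad|u_t-1|\le\varepsilon_t\text{ on }\overline{D_t}.
\]
For $p\in2^\omega$ let $z_p$ be the point of $\bigcap_{t\subseteq p}D_t$. The $c_t$ are distinct, and no $z_p$ equals a $c_t$ or lies on a circle $\partial D_t$.

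Let $T$ be a nonempty set of nodes closed under initial segments. Its \textbf{exits} are the nodes $t\notin T$ with $t^-\in T$. A \textbf{labelling} $\gamma$ consists of such a tree $T_\gamma$ and numbers $\gamma(t)\in2^{-\ell(t)}\Z[i]$, where $t$ ranges over the set $\dom\gamma$ of members and exits of $T_\gamma$, subject to the following condition. Put $o_\gamma(t)=\ell(t)$ for $t\in T_\gamma$ and $o_\gamma(t)=-\ell(t)$ for exits, and call
\[
\mu_\gamma(t)=\ell(t)-|\gamma(t)-o_\gamma(t)|
\]
the \textbf{margin} at $t$. We require that all margins are nonnegative, and that for each $m$ only finitely many nodes have margin below $m$.

In particular $\gamma(\emptyset)=0$ and $|\gamma(t)|\le2\ell(t)$, so each node has finitely many possible labels. For $s\in\dom\gamma$ let $\mu^*_\gamma(s)$ be the least margin at a node extending $s$, including $s$ itself. Then $\mu^*_\gamma(s)\le\ell(s)$, and $\mu^*_\gamma$ tends to infinity along every infinite branch of $T_\gamma$.

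Put $d_\gamma(t)=\gamma(t)-\gamma(t^-)$ for nonempty $t\in\dom\gamma$, and $d_\gamma(t)=0$ otherwise. Thus $|d_\gamma(t)|\le4\ell(t)$. In all sums below, terms with coefficient zero are omitted. Define
\[
h_\gamma=\sum_td_\gamma(t)u_t,\qquad
e_\gamma(s,z)=\sum_{t\subseteq s}d_\gamma(t)(u_t(z)-1)+\sum_{t\perp s}d_\gamma(t)u_t(z)\quad(z\in\overline{D_s}).
\]
The $t$-th term of $e_\gamma$ is at most $4\ell(t)\varepsilon_t$ in modulus, so $|e_\gamma|\le\frac1{10}$. Some neighborhood of $\partial D_s$ misses every $D_t^+$ with $t\not\subseteq s$. Hence $h_\gamma$ is holomorphic near $\partial D_s$, and
\begin{equation}\label{eq_Circle}
|h_\gamma-\gamma(s)|\le\tfrac1{10}\quad\text{on }\partial D_s,\text{ for }s\in\dom\gamma .
\end{equation}

Labellings $\gamma,\delta$ are \textbf{parallel above} $s\in\dom\gamma\cap\dom\delta$ if their domains contain the same extensions of $s$, and $\gamma-\delta$ is constant on these extensions.

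\subsection{The recursion}\label{sec_Recursion}
Fix distinct $p_\beta\in2^\omega$ $(\beta<\omega_1)$. We define labellings $\gamma_\beta$ such that $p_\beta$ is a branch of $T_{\gamma_\beta}$. At stage $\beta$, let $\Gamma_\beta$ be the set of labellings $\gamma$ with this property: every infinite branch of $T_\gamma$ is some $p_\alpha$ with $\alpha<\beta$, and $\gamma$ is parallel to $\gamma_\alpha$ above an initial segment of that branch. So $\Gamma_0$ consists of the finite labellings.

The set $\Gamma_\beta$ is countable. Indeed, for $\gamma\in\Gamma_\beta$, K\"onig's lemma shows that $\gamma$ is parallel to some $\gamma_\alpha$ above all but finitely many nodes of its domain. So $\gamma$ is determined by finitely many labels and ordinals below $\beta$. Enumerate $\Gamma_\beta=\{\lambda_{\beta,j}:j\in\N\}$.

An \textbf{instruction} is a tuple $(s,\xi,j,v)$, where $s$ is a node, $\xi<\omega_1$, $j\in\N$ and $v\in2^{-\ell(s)}\Z[i]$. It asks for a copy of $\lambda_{\xi,j}+v$ above $s$. Before the recursion starts, fix functions $g_\beta$ as in Lemma~\ref{lem_Guess}, with $I$ the set of finite sets of instructions.

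At stage $\beta$, for $k=0,1,\dots$ in turn, select if possible one $(s,\xi,j,v)\in g_\beta(k)$ such that:
\begin{enumerate}
\item[(a)] $\xi\le\beta$, and $\delta=\lambda_{\xi,j}$ satisfies $s\in T_\delta$ and $\mu^*_\delta(s)\ge|v|+k$;
\item[(b)] $s\not\subseteq p_\beta$, and $\Delta(s,p_\beta)$ is at least $k$ and differs from its values for the earlier selections.
\end{enumerate}
Denote the selected data by $s_k,\delta_k,v_k$. By (b), the $s_k$ are pairwise incomparable. Let $T_{\gamma_\beta}$ consist of the initial segments of $p_\beta$, the initial segments of each $s_k$, and the extensions of each $s_k$ in $T_{\delta_k}$. For $t$ in the resulting domain put
\[
\gamma_\beta(t)=\begin{cases}\delta_k(t)+v_k&\text{if }t\supseteq s_k,\\ o_{\gamma_\beta}(t)&\text{if $t$ extends no }s_k.\end{cases}
\]
The margin is at least $\mu_{\delta_k}(t)-|v_k|\ge k$ in the first case, and equals $\ell(t)$ in the second. So $\gamma_\beta$ is a labelling. By (b), any infinite branch other than $p_\beta$ passes through some $s_k$, so $\gamma_\beta\in\Gamma_{\beta+1}$. Let $\Gamma=\bigcup_\beta\Gamma_\beta$.

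\subsection{The surface}
For $\gamma\in\Gamma$, let $U_\gamma$ be the complement in $\C^2$ of the sets
\begin{equation}\label{eq_Wall}
\{(z,w):z\in\partial D_t,\ |w+h_\gamma(z)-o_\gamma(t)|\ge\ell(t)\},\qquad\emptyset\ne t\in\dom\gamma .
\end{equation}
By \eqref{eq_Circle}, $|w|\ge\mu_\gamma(t)-\frac1{10}$ on the $t$-th of these closed sets. So they form a locally finite family, and $U_\gamma$ is open.

For $\gamma,\delta\in\Gamma$, let $V_{\gamma\delta}$ be the set of $z\in\C$ such that:
\begin{enumerate}
\item[(i)] $T_\gamma$ and $T_\delta$ contain the same nodes $t$ with $z\in\overline{D_t}$;
\item[(ii)] if $z=c_t$, then $d_\gamma(t)=d_\delta(t)$.
\end{enumerate}
For fixed $z$, this is an equivalence relation on $\Gamma$. Put $h_{\gamma\delta}=\sum_t(d_\gamma(t)-d_\delta(t))u_t$.

Call $t$ a \textbf{fork} if it belongs to one of $T_\gamma,T_\delta$ and is an exit of the other. The nodes of $\dom\gamma\cap\dom\delta$ above which $\gamma,\delta$ are not parallel form a tree. By the definition of $\Gamma$ it has no infinite branch, so it is finite. Hence there are finitely many forks, and all but finitely many $t$ with $d_\gamma(t)\ne d_\delta(t)$ properly extend a fork. Condition (i) says that $z$ lies outside $\overline{D_t}$ for every fork $t$. On that open set, $h_{\gamma\delta}$ is a rational function plus a uniformly convergent series of holomorphic functions, and its poles are exactly the points where (ii) fails. So $V_{\gamma\delta}$ is open and $h_{\gamma\delta}$ is holomorphic on it.

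Form $M$ from the disjoint union of the $U_\gamma$ by identifying
\[
(z,w)\in U_\gamma\quad\text{with}\quad(z,w+h_{\gamma\delta}(z))\in U_\delta\qquad(z\in V_{\gamma\delta}).
\]
The second point does lie in $U_\delta$. Indeed, if $z\in\partial D_t$, then $h_{\gamma\delta}(z)=h_\gamma(z)-h_\delta(z)$, and by (i) the node $t$ is a member of both trees, an exit of both, or outside both domains. Since $h_{\gamma\delta}+h_{\delta\eta}=h_{\gamma\eta}$ on $V_{\gamma\delta}\cap V_{\delta\eta}$, these identifications form an equivalence relation, and the $U_\gamma$ become holomorphic charts. Write $[z,w]_\gamma$ for the class of $(z,w)\in U_\gamma$.

\begin{lemma}
$M$ is Hausdorff.
\end{lemma}

\begin{proof}
Suppose that $(z_j,w_j)\to(z,w)$ in $U_\gamma$, that $(z_j,w_j')\to(z,w')$ in $U_\delta$, and that $[z_j,w_j]_\gamma=[z_j,w'_j]_\delta$ for all $j$. It is enough to show $z\in V_{\gamma\delta}$, for then the limits are identified by continuity. If (i) fails at $z$, then $z\in\partial D_t$ for a fork $t$, and $w+h_\gamma(z)=w'+h_\delta(z)$. By \eqref{eq_Wall}, this number is at distance less than $\ell(t)$ from both $\ell(t)$ and $-\ell(t)$, which is impossible. If (i) holds and (ii) fails, then $z$ is a pole of $h_{\gamma\delta}$, although $h_{\gamma\delta}(z_j)=w_j'-w_j$ is bounded.
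\end{proof}

Two changes of coordinates will be needed. For a labelling $\gamma$, let $\gamma^k$ be the finite labelling with tree $\{t\in T_\gamma:\ell(t)\le k\}$ that agrees with $\gamma$ up to length $k$ and labels its exits of length $k+1$ by $-(k+1)$.

\begin{lemma}\label{lem_Change}
Let $\gamma,\delta\in\Gamma$ and $(z,w)\in U_\delta$.
\begin{enumerate}
\item If $\gamma,\delta$ are parallel above $s\in T_\delta$, with $\gamma=\delta+v$ there, and $z\in\overline{D_s}$, then
\[
[z,w]_\delta=[z,\,w-v+e_\delta(s,z)-e_\gamma(s,z)]_\gamma.
\]
\item If $z\notin\overline{D_t}$ for all $t\in T_\delta$ of length $k$, then $[z,w]_\delta=[z,w']_{\delta^k}$ with $|w'-w|\le\frac15$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $t$ with $z\in\overline{D_t}$ is comparable with $s$, and $z=c_t$ implies $t\supsetneq s$. So $z\in V_{\delta\gamma}$. In $h_{\delta\gamma}$, the coefficients with $t\supsetneq s$ vanish, and those with $t\subseteq s$ add up to $\delta(s)-\gamma(s)=-v$.

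(2) Condition (i) is clear. If $d_\delta(t)\ne d_{\delta^k}(t)$, then $t$ properly extends a node of $T_\delta$ of length $k$, so $z\notin D_t^+$. This gives (ii), and $|w'-w|\le\sum8\ell(t)\varepsilon_t\le\frac15$.
\end{proof}

Let $\Mfin$ be the union of the countably many charts $U_\gamma$ with $\gamma\in\Gamma_0$, and let
\[
E_\beta=\{[z_{p_\beta},w]_{\gamma_\beta}:w\in\C\}.
\]
By Lemma~\ref{lem_Change}, a point $[z,w]_\gamma$ lies in $E_\beta$ if $z=z_{p_\beta}$ and $p_\beta$ is a branch of $T_\gamma$, and it lies in $\Mfin$ if there is no such $\beta$. Thus $M=\Mfin\cup\bigcup_\beta E_\beta$, and $\Mfin$ is dense. By (i), each chart meets only countably many $E_\beta$, so $M$ is not Lindel\"of.

For finite $\gamma$, the circles in \eqref{eq_Wall} cut $\C$ into finitely many regions $R$. The connected sets $R\times\C$ have dense union in $U_\gamma$, and adjacent ones are joined through the points of $U_\gamma$ over their common circle. So $U_\gamma$ is connected. All charts share the points with $|z|>1$. Hence $\Mfin$, and therefore $M$, is connected.

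\subsection{The family $\mathcal W$}
For a node $s$ and an integer $m\ge1$, let
\[
W(s,m)=\{[z,w]_\gamma:\ \gamma\in\Gamma,\ s\in T_\gamma,\ z\in\overline{D_s},\ |w|+m<\mu_\gamma^*(s)\}.
\]
These conditions imply $(z,w)\in U_\gamma$, since $\overline{D_s}$ meets $\partial D_t$ only when $t\supseteq s$. Let $\mathcal W$ consist of the interiors of the sets $W(s,m)$. Since margins tend to infinity, we have:
\begin{equation}\label{eq_Interior}
\text{if $x\in E_\beta$ and $m\ge1$, then $x\in\operatorname{int}W(s,m)$ for all long enough $s\subseteq p_\beta$.}
\end{equation}

\begin{lemma}\label{lem_Closure}
$\overline{W(s,m+1)}\subseteq W(s,m)$.
\end{lemma}

\begin{proof}
Let $x_j=[z_j,w_j]_{\eta_j}$ be points of $W(s,m+1)$, represented as in the definition, that converge to $x=[z,w]_\delta$. Then $z_j\to z\in\overline{D_s}$, and $\ell(s)>m+1$.

\textbf{Case A: $x\in\Mfin$.} We may take $\delta$ finite. Choose $k\ge\ell(s)$ greater than the lengths of its nodes. For large $j$ the point $x_j$ lies in the chart of $\delta$, so by (i), $z_j\notin\overline{D_t}$ for all $t\in T_{\eta_j}$ of length $k$. By Lemma~\ref{lem_Change}(2), $x_j=[z_j,w_j']_{\eta_j^k}$ with $|w_j'-w_j|\le\frac15$. The new exits have margin $k+1>\ell(s)$, so
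\[
|w_j'|+m+\tfrac45<\mu^*_{\eta_j}(s)\le\mu^*_{\eta_j^k}(s).
\]
There are only finitely many possibilities for $\eta_j^k$. Pass to a subsequence on which $\eta_j^k=\gamma$ is constant and $w_j'\to w'$. Then $[z,w']_\gamma\in W(s,m)$ is a limit of the subsequence, and it equals $x$ because $M$ is Hausdorff.

\textbf{Case B: $x\in E_\beta$.} Take $\delta=\gamma_\beta$. Here $z=z_{p_\beta}$, so $s\subseteq p_\beta$. Choose $v\in\Z[i]$ with $|w-v|\le\frac34$, and choose $t$ with $s\subseteq t\subseteq p_\beta$ and $\mu_\delta^*(t)>|v|+m+1$. Let $T_\gamma$ consist of the nodes of $T_\delta$ comparable with $t$. Put $\gamma=\delta+v$ on extensions of $t$, and $\gamma=o_\gamma$ elsewhere. Then $\gamma\in\Gamma$ and $\mu_\gamma^*(s)>m+1$. By Lemma~\ref{lem_Change}(1), $x=[z,w']_\gamma$ with $|w'|\le\frac34+\frac15<1$. So $x\in W(s,m)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_Main}}
Let $Y\subseteq M$, and put $S_m=\{s:Y\cap W(s,m)\ne\emptyset\}$. For each $m$ and each $s\in S_m$, fix a point $y_{s,m}\in Y\cap W(s,m)$ and a representation of it as in the definition of $W(s,m)$. Let $A$ be the countable set of these points. We claim that all but countably many $\beta$ satisfy one of the following:
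\begin{enumerate}
\item[($*$)] for some $m$, only finitely many initial segments of $p_\beta$ belong to $S_m$;
\item[($**$)] $E_\beta\subseteq\overline A$.
\end{enumerate}
The claim suffices. Under ($*$), by \eqref{eq_Interior} and Lemma~\ref{lem_Closure}, each point of $E_\beta$ lies in a member of $\mathcal W$ whose closure misses $Y$. So we can let $N$ be the union of $\Mfin$ and the charts $U_{\gamma_\beta}$ for the exceptional $\beta$.

Let $C$ be the set of $p\in2^\omega$ such that $\{\Delta(s,p):s\in S_m,\ s\not\subseteq p\}$ is infinite for every $m$. It is closed: if $p'\in C$ and $p'\ne p$, then for each $m$ some $s\in S_m$ leaves $p$ at the same place as $p'$ does.

Suppose that $p_\beta\notin C$ and ($*$) fails. Then there are $m$ and $t\subseteq p_\beta$ such that the extensions of $t$ in $S_m$ form an infinite set of initial segments of $p_\beta$. The pair $(m,t)$ determines $p_\beta$, so there are only countably many such $\beta$. It remains to prove ($**$) for all but countably many $\beta$ with $p_\beta\in C$.

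Fix $q\in\Q(i)$. We define a finite set $g(k)$ of instructions for each $k$. Choose an integer $m\ge k+|q|+2$. By compactness of $C$, there is a finite $G\subseteq S_m$ such that for every $p\in C$, the numbers $\Delta(s,p)$ with $s\in G$ and $s\not\subseteq p$ take at least $k+1$ values that are at least $k$. For each $s\in G$, write $y_{s,m}=[z,w]_\delta$ in its fixed representation, choose $\xi,j$ with $\delta=\lambda_{\xi,j}$, and choose $v\in2^{-\ell(s)}\Z[i]$ with
\begin{equation}\label{eq_Shift}
|w-v+e_\delta(s,z)-q|\le2^{-\ell(s)}.
\end{equation}
Then $|v|\le|w|+|q|+2$, so $\mu_\delta^*(s)>|w|+m\ge|v|+k$. Let $g(k)$ consist of these tuples $(s,\xi,j,v)$.

All but countably many $\beta$ exceed every ordinal mentioned by $g$ and satisfy $g_\beta(k)=g(k)$ for infinitely many $k$. Take such a $\beta$ with $p:=p_\beta\in C$, and write $\gamma=\gamma_\beta$. Whenever $g_\beta(k)=g(k)$, every instruction in $g(k)$ satisfies (a) of Section~\ref{sec_Recursion}. At most $k$ selections were made earlier, so some instruction also satisfies (b). Hence one is selected, with node $s_k$. By Lemma~\ref{lem_Change}(1) and \eqref{eq_Shift}, the associated point of $A$ is $[z_k,w_k']_\gamma$, where
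\[
z_k\in\overline{D_{s_k}},\qquad s_k\supseteq p\restriction k,\qquad|w_k'-q+e_\gamma(s_k,z_k)|\le2^{-k}.
\]
Along these $k$ we have $z_k\to z_p$, and by dominated convergence $e_\gamma(s_k,z_k)$ tends to
\[
\kappa_\beta:=\sum_{t\subseteq p}d_\gamma(t)(u_t(z_p)-1)+\sum_{t\not\subseteq p}d_\gamma(t)u_t(z_p).
\]
Therefore $[z_p,q-\kappa_\beta]_\gamma\in\overline A$.

There are countably many $q$, and $\kappa_\beta$ does not depend on $q$. So for all but countably many $\beta$ with $p_\beta\in C$, the set $\overline A$ contains a dense subset of $E_\beta$, and ($**$) holds. This proves Lemma~\ref{lem_Main} and Theorem~\ref{thm_NonM}.

\section{Concluding Remarks}\label{sec_Concluding}

In Theorem~\ref{thm_Diamond}, $\diamondsuit$ cannot be weakened to CH. Eisworth~\cite{Eisworth} showed that CH is consistent with every perfectly normal countably compact space being compact. The two constructions also differ analytically. The manifold of Section~\ref{sec_Diamond} has only constant holomorphic functions, by the maximum principle, while $[z,w]_\gamma\mapsto z$ is a holomorphic submersion on the surface of Section~\ref{sec_NonM}.

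We do not know whether Theorem~\ref{thm_NonM} holds under the weaker assumption that the bounding number $\mathfrak b$ equals $\aleph_1$. Nor do we know whether the existence of a perfectly normal nonmetrizable manifold implies the existence of a complex analytic one.

\end{document}
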